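\documentclass[]{amsart}
\usepackage[]{amsmath, amsthm, amsfonts}

\newcommand {\C} {{\mathbb C}}
\newcommand {\Q} {{\mathbb Q}}
\newcommand {\PP} {{\mathbb P}}
\newcommand {\OO} {{\mathcal O}}
\newcommand {\RR} {{\mathcal R}}
\newcommand {\HH} {{\mathcal H}}
\newcommand {\sHom} {{\mathcal H}om}
\newcommand {\sExt} {{\mathcal E}xt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\begin{document}

\title{Motivation by Euler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A smooth projective variety $M$ is said to be {\em motivated by}
another one, $X$, when its motive can be built from that of $X$ using
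products, sums, summands and Tate twists. The term is due to Arapura
\cite{arapura}, who observed that the Hodge and standard conjectures
then pass from the powers of $X$ to $M$. The main theorem of that paper
is stated in three parts in its last section. It says that over $\C$,
the variety $X$ motivates $M$ when $M$ is a projective fine moduli space
of stable parabolic bundles on a curve $X$, when $M$ is the Hilbert
scheme of points of a surface $X$, and when $M$ is a projective moduli
space of stable sheaves on an Abelian or K3 surface $X$. Our purpose is
to deduce all three statements (theorems \ref{thm:par}, \ref{thm:hilb}
and \ref{thm:k3}) from one computation of an Euler class. We obtain them
for homological motives, and then for Chow motives. Either version
implies the one in \cite{arapura}, which uses Andr\'e's motives.

The three cases have so far required different tools. For vector bundles
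on a curve the result is due to del Ba\~no \cite{delb}, and Beauville's
formula for the diagonal \cite{beauville} gives a quick proof. The
parabolic case in \cite{arapura} rests on the generators of cohomology
found by Biswas and Raghavendra \cite{BR}; another approach is by wall
crossing \cite{FHP}. The case of the Hilbert scheme is due to de Cataldo
and Migliorini \cite{cm}. It is reproved in \cite{arapura} using weight
complexes and the structure of the punctual Hilbert schemes, and it also
follows from work of Gholampour and Thomas \cite{GT} on nested Hilbert
schemes. For Abelian and K3 surfaces, the shortest proof that we know is
that of B\"ulles \cite{bulles}. Like the one in \cite{arapura}, it leaves
the hard part to Markman \cite{markman}, who expresses the diagonal as a
Chern class of a three term complex. Porteous' formula does not apply
directly to this complex, and the proof of \cite[lemma 4]{markman} uses a
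blow up, an elementary transformation, Riemann--Roch without denominators
and the excess Porteous formula. The recent general study of three term
complexes in \cite{DG} also proceeds by blowing up.

We keep the strategy of writing the diagonal as a Chern class, which goes
back to Ellingsrud and Str{\o}mme \cite{ES} and Beauville, but we allow
maps that are only $C^\infty$. A complex
$A\stackrel{\alpha}{\to}B\stackrel{\beta}{\to}C$ can then be folded into
a single map $\alpha+\beta^*:A\oplus C\to B$, in the same way that the
Dolbeault complex is folded into a Dirac operator. This gives a section
of a bundle over $\PP(A\oplus C)$ whose zero set has the expected
codimension, so there is no excess to compute. For the Hilbert scheme,
the complex is built with a partition of unity. For curves $C=0$, and
the argument is Beauville's with flags added. The formulas of Markman and
of Gholampour--Thomas for the diagonal are reproved along the way. What is
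new, as far as we know, is proposition \ref{prop:fold} and the derivation
of these formulas from it. About the moduli spaces we assume only their
construction, smoothness and dimension. We do not recover the explicit
decompositions of motives in \cite{delb, cm, FHP}.

\section{Motives}

We work over $\C$, and cohomology has rational coefficients. A class is
{\em algebraic} if it is a $\Q$-linear combination of classes of
subvarieties. Let $X$ and $M$ be smooth projective varieties. We say that
$X$ {\em algebraically motivates} $M$ if the homological motive $[M]$ is
a direct summand of a finite sum $\bigoplus [X^{k_i}](n_i)$. This relation
is transitive, and it is preserved by products and disjoint unions of
varieties $M$. We may therefore always assume that $M$ is connected. The
condition then says that
\begin{equation}\label{eq:diag}
  [\Delta_M]=\sum_i g_i\circ f_i
\end{equation}
for some algebraic classes $f_i$ on $M\times X^{k_i}$ and $g_i$ on
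$X^{k_i}\times M$. These can be taken to be homogeneous, with each
composite of degree $2\dim M$, by discarding the terms of other degrees.
The projector $(f_i\circ g_j)$ is algebraic, so its image is an object of
Andr\'e's category of motives modeled on $X$ \cite{andre}, and $[M]$ is
isomorphic to it. Thus $M$ is also motivated by $X$ in the sense of
\cite{arapura}.

Fix $X$. For a smooth projective variety $P$, let
$\RR(P)\subseteq H^*(P\times P)$ be the span of all composites $g\circ f$,
where $k\ge 0$ and $f,g$ are algebraic classes on $P\times X^k$ and
$X^k\times P$. So (\ref{eq:diag}) says that $[\Delta_M]\in\RR(M)$. We write
$p:P\times X\times P\to P\times P$ for the projection. Subscripts $1$ and
$2$ denote pullback using the first and the second copy of $P$. The next
lemma is taken from the argument of B\"ulles \cite{bulles}.

\begin{lemma}\label{lemma:ring}
  $\RR(P)$ is a graded subring of $H^*(P\times P)$. It contains the Chern
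  classes of any integral linear combination of elements of
  $K_0(P\times P)$ of the following two kinds:
  \begin{enumerate}
  \item $V_1\otimes W_2$, where $V,W$ are vector bundles on $P$;
  \item $Rp_*R\sHom(E_1,F_2)$, where $E,F$ are coherent sheaves on
    $P\times X$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $g\circ f$ factors through $X^k$ and $g'\circ f'$ through $X^{k'}$, then
  $$(g\circ f)\cdot(g'\circ f')=(g\cdot g')\circ(f\cdot f')$$
  factors through $X^{k+k'}$. Indeed, both sides are obtained by integrating
  $fgf'g'$ over $X^k\times X^{k'}$. The Chern character of an element of the
  first kind lies in $\RR(P)$, with $k=0$. By Grothendieck--Riemann--Roch,
  an element of the second kind has Chern character
  $ch(F)\circ(ch(E^\vee)\cdot td(X))$, where $E^\vee$ is the derived dual.
  Finally, Chern classes are polynomials in the components of the Chern
  character.
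\end{proof}

\begin{lemma}\label{lemma:descent}
  Let $q:P\to M$ be a smooth surjective morphism of connected smooth
  projective varieties. If $[P\times_MP]\in\RR(P)$, then $X$ algebraically
  motivates $M$.
\end{lemma}

\begin{proof}
  Let $\eta$ be a power of an ample class on $P$, scaled so that
  $q_*\eta=1$. Since $[P\times_MP]=(q\times q)^*[\Delta_M]$, the projection
  formula gives
  $$[\Delta_M]=(q\times q)_*\big([P\times_MP]\cdot(\eta\times\eta)\big).$$
  The class in parentheses lies in $\RR(P)$, and $(q\times q)_*$ takes
  $\RR(P)$ into $\RR(M)$.
\end{proof}

\begin{lemma}\label{lemma:jac}
  A smooth projective curve $X$ is algebraically motivated by its Jacobian.
\end{lemma}

\begin{proof}
  Let $a:X\to J(X)$ send $x$ to $\OO(x-x_0)$, and let $L$ be a Poincar\'e
  bundle on $X\times J(X)$. By the seesaw principle, $[\Delta_X]$ differs
  from $(1\times a)^*c_1(L)$ by divisor classes pulled back from the two
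  factors. These factor through a point, while $(1\times a)^*c_1(L)$ is the
  composite of $c_1(L)$ with the transposed graph of $a$.
\end{proof}

\section{Degeneracy loci}

Let $Y$ be a connected smooth projective variety, and $Z\subseteq Y$ a
connected smooth closed subvariety of codimension $m$. We say that a map
$\alpha:A\to B$ of algebraic vector bundles on $Y$ {\em degenerates simply
along $Z$} if
\begin{enumerate}
\item[(S1)] the kernel of the map $\alpha_y$ on fibers is zero for
  $y\notin Z$, and is a line for $y\in Z$;
\item[(S2)] a tangent vector $v:\Spec\C[\epsilon]\to Y$ at a point
  $z\in Z$ is tangent to $Z$ whenever $\ker(v^*\alpha)$ contains an element
  which is nonzero modulo $\epsilon$.
\end{enumerate}
In local frames, (S2) says that if $0\ne u\in\ker\alpha_z$ and
$(\partial_v\alpha)u+\alpha_zu'=0$ for some $u'\in A_z$, then $v\in T_zZ$.

\begin{prop}\label{prop:fold}
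  Let $A,B,C$ be algebraic vector bundles on $Y$, and suppose that
  $\alpha:A\to B$ degenerates simply along $Z$. Let $\beta:B\to C$ be a
  $C^\infty$ map of complex vector bundles with $\beta\alpha=0$. Suppose
  that $\beta$ is surjective off $Z$, that its cokernel has the same
  dimension $e$ at all points of $Z$, and that
  $$\rk B-\rk A-\rk C=m-1-e.$$
  Then $[Z]=c_m(B-A-C)$ in $H^{2m}(Y)$.
\end{prop}

\begin{proof}
  Write $a,b,c$ for the ranks. Choose Hermitian metrics on $B$ and $C$, and
  let $\beta^*$ be the adjoint of $\beta$. Its image is orthogonal to
  $\ker\beta$, which contains the image of $\alpha$. So on each fiber, the
  kernel of
  $$\alpha+\beta^*:A\oplus C\to B$$
  is $\ker\alpha\oplus\ker\beta^*$. This is zero off $Z$, and along $Z$ it
  forms a $C^\infty$ bundle $N$ of rank $e+1$.

  Let $\pi:\PP\to Y$ be the bundle of lines in $A\oplus C$. Restricting
  $\alpha+\beta^*$ to the tautological line gives a $C^\infty$ section
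  $\sigma$ of $B(1)=\pi^*B\otimes\OO(1)$. The zero set of $\sigma$ is
  $S=\PP(N)$. This is a $\PP^e$-bundle over $Z$, and hence a compact
  connected oriented manifold. Its real codimension is
  $$2(m+a+c-1-e)=2b.$$
  The Euler class of $B(1)$ comes from $H^{2b}(\PP,\PP-S)$, which is spanned
  by the Thom class of $S$. Therefore $c_b(B(1))=\kappa[S]$, where $\kappa$
  is the degree of $\sigma$ on a small disc normal to $S$ at any one point.

  We compute $\kappa$ at a point $(z,[u:0])$ with $0\ne u\in\ker\alpha_z$.
  In holomorphic frames near $z$, a tangent vector to $\PP$ at this point is
  a triple $(v,u',w')\in T_zY\oplus (A_z/\C u)\oplus C_z$, and
  $$d\sigma(v,u',w')=(\partial_v\alpha)u+\alpha_zu'+\beta_z^*w'.$$
  No derivative of $\beta^*$ occurs, because the $C$-coordinate of our point
  is zero. In particular, $d\sigma$ is $\C$-linear. Differentiating
  $\beta\alpha=0$ gives
  $\beta_z(\partial_v\alpha)u=-(\partial_v\beta)\alpha_zu=0$. So the first
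  two terms of $d\sigma$ lie in $\ker\beta_z$, and are orthogonal to the
  third. On $\ker d\sigma$ we therefore have
  $$\beta_z^*w'=0,\qquad (\partial_v\alpha)u+\alpha_zu'=0.$$
  The second equation forces $v\in T_zZ$ by (S2), and it determines $u'$
  from $v$ by (S1). Thus $\ker d\sigma$ has complex dimension at most
  $\dim Z+e$. It contains the tangent space of $S$, so the two are equal.
  Hence $d\sigma$ is a $\C$-linear isomorphism from the normal space of $S$
  to the fiber of $B(1)$, and $\kappa=1$.

  Let $h=c_1(\OO(1))$. Since $\pi_*(h^{a+c-1+j})=c_j(-A-C)$ for all $j$
  \cite[3.1, 3.2]{fulton}, and $e+b=a+c-1+m$, we find that
  \begin{align*}
    [Z]=\pi_*(h^e[S])&=\pi_*\big(h^ec_b(B(1))\big)
    =\sum_ic_i(B)\,\pi_*(h^{e+b-i})\\
    &=\sum_ic_i(B)\,c_{m-i}(-A-C)=c_m(B-A-C).\qedhere
  \end{align*}
\end{proof}

When $C=0$, this is the usual proof of a case of Porteous' formula. When
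$e=1$, it takes the place of \cite[lemma 4]{markman}.

\section{The conjectures}

We use the names of \cite{arapura}. Thus $HC$ and $GHC$ are the Hodge and
generalized Hodge conjectures, $B$ is the Lefschetz standard conjecture,
$D$ is the equality of numerical and homological equivalence, and $AC$ is
the statement that Hodge classes are motivated in the sense of
\cite{andre}. The following is the principle of \cite[lemma 4.2]{arapura}
for homological motives.

\begin{lemma}\label{lemma:conj}
  Suppose that $X$ algebraically motivates $M$. Any one of these five
  conjectures which is true for every power of $X$ is true for every power
  of $M$.
\end{lemma}

\begin{proof}
  The powers of $M$ are also algebraically motivated by $X$, so it is enough
  to treat $M$. Each of $HC$, $AC$, $D$ and $GHC$ asserts that one subspace
  of cohomology lies in another. Namely, Hodge classes are algebraic; Hodge
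  classes are motivated; numerically trivial algebraic classes are zero; and
  rational Hodge substructures contained in $F^j$ have coniveau at least
  $j$. Algebraic correspondences preserve all these subspaces, with the
  usual shift of indices (see \cite{andre} for motivated classes and
  \cite{ak} for coniveau). By (\ref{eq:diag}), any class $\gamma$ on $M$
  equals $\sum g_{i*}(f_{i*}\gamma)$. If $\gamma$ lies in the first
  subspace, then so does each $f_{i*}\gamma$. These then lie in the second
  subspace, and so does $\gamma$. The case of $B$ follows from that of $D$,
  because over $\C$ we have $B(V)\Rightarrow D(V)$ and
  $D(V\times V)\Rightarrow B(V)$ for all $V$ \cite{kleiman}.
\end{proof}

\section{Application to moduli spaces}

We will use two standard facts. First, a perfect complex on a projective
variety whose derived fibers have cohomology only in degrees $0,\ldots,d$
is represented by a complex of vector bundles in these degrees. For $Rp_*$
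of a complex, this representative computes the cohomology along $X$ after
any base change. Second, a homomorphism between flat families of sheaves
over $\C[\epsilon]$ is an isomorphism if it is one modulo $\epsilon$, by
the five lemma.

Let $X$ be a smooth projective curve. Fix a rank, a degree, a finite set
$\Sigma\subset X$ which may be empty, and a flag type with weights at each
point of $\Sigma$. A homomorphism between two parabolic bundles with these
data is a map of bundles preserving the flags. For two stable ones, the
space of homomorphisms is $\C$ if they are isomorphic and zero otherwise.
The moduli space $M$ of stable parabolic bundles is smooth, and its tangent
space at a point is $H^1$ of the sheaf of parabolic endomorphisms
\cite{MS, yokogawa}. As in \cite{arapura}, we assume that $M$ is projective
and fine.

\begin{thm}\label{thm:par}
  The moduli space $M$ is algebraically motivated by $X$, and hence by
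  $J(X)$.
\end{thm}

\begin{proof}
  Let $E$ be the universal bundle on $M\times X$, and $m=\dim M$. For
  $x\in\Sigma$, let $Q_x$ be the quotient of the bundle
  $\sHom(E_{1,x},E_{2,x})$ on $M\times M$ by the subbundle of flag
  preserving maps. It is filtered by subbundles with quotients of the form
  $\sHom(Gr^iE_{1,x},Gr^jE_{2,x})$. Placing $Q_x$ on
  $M\times\{x\}\times M$, define $\HH$ by the exact sequence
  $$0\to\HH\to\sHom(E_1,E_2)\to\bigoplus_{x\in\Sigma}Q_x\to 0.$$
  All the terms are flat over $M\times M$, so after any base change $\HH$ is
  the sheaf of parabolic homomorphisms.

  Represent $Rp_*\HH$ by a map of vector bundles $\alpha:A\to B$. Stability
  gives (S1) along the diagonal. An element as in (S2) is a parabolic
  homomorphism between two first order deformations which is an isomorphism
  modulo $\epsilon$. It is therefore an isomorphism of bundles, and it
  identifies the flags since their ranks agree. So the two components of $v$
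  are equal, which proves (S2). At a point of the diagonal, $\alpha$ has
  kernel of dimension $1$ and cokernel of dimension $m$, so
  $\rk B-\rk A=m-1$. Proposition \ref{prop:fold}, with $C=0$ and $e=0$, gives
  $$[\Delta_M]=c_m\Big(\sum_xQ_x-Rp_*\sHom(E_1,E_2)\Big).$$
  Now apply lemmas \ref{lemma:ring} and \ref{lemma:jac}.
\end{proof}

Next let $X$ be any smooth projective surface, and $M$ the Hilbert scheme
of its subschemes of length $n$. It is a smooth projective variety of
dimension $2n$ \cite{fogarty}.

\begin{thm}\label{thm:hilb}
  The Hilbert scheme $M$ is algebraically motivated by $X$.
\end{thm}

\begin{proof}
  Let $\Xi\subset M\times X$ be the universal subscheme. Choose an exact
  sequence
  $$0\to G\to F\to\OO\to\OO_\Xi\to 0$$
  with $F$ locally free. Since $\Xi$ is flat over $M$ and $X$ is a smooth
  surface, $G$ is also locally free, and the sequence stays exact on each
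  $\{\xi\}\times X$. As $\Xi_2$ is finite and flat of degree $n$ over
  $M\times M$, the sheaves
  $$V=p_*\sHom(F_1,\OO_{\Xi_2}),\qquad W=p_*\sHom(G_1,\OO_{\Xi_2})$$
  are vector bundles compatible with base change, and $\rk V-\rk W=n$. There
  is a restriction map $\rho:V\to W$. The composite
  $F_1\to\OO\to\OO_{\Xi_2}$ is a section $s$ of $V$ with $\rho s=0$. After a
  base change, $s$ vanishes precisely when $\Xi_2\subseteq\Xi_1$, and this
  means $\Xi_2=\Xi_1$ because both are flat of degree $n$. So the zero scheme
  of $s$ is the diagonal.

  It remains to kill the cokernel of $\rho$. Let
  $\omega=\coker(F^\vee\to G^\vee)$, which is supported on $\Xi$. Its
  restriction to $\{\xi\}\times X$ is $\sExt^2(\OO_\xi,\OO_X)$, which has
  length $n$ by local duality. So the direct image of $\omega$ on $M$ is a
  vector bundle $U$ of rank $n$. Since $p_*$ is exact on sheaves whose
  support is finite over $M\times M$, we have a surjection
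  $$U_1=p_*\omega_1\to p_*(\omega_1\otimes\OO_{\Xi_2})=\coker\rho.$$
  Over each affine open set, this lifts to a map $U_1\to W$. Patching the
  lifts by a partition of unity gives a $C^\infty$ map $\lambda:U_1\to W$,
  which still induces a surjection onto $\coker\rho_y$ at every point $y$.
  Thus in the complex
  $$\OO\xrightarrow{(s,0)}V\oplus U_1\xrightarrow{\rho+\lambda}W,$$
  the first map degenerates simply along the diagonal, and the second is
  surjective. We have $\rk(V\oplus U_1)-1-\rk W=2n-1$. Proposition
  \ref{prop:fold}, with $e=0$, gives
  $$[\Delta_M]=c_{2n}(V+U_1-W),$$
  and this lies in $\RR(M)$ by lemma \ref{lemma:ring}.
\end{proof}

In other words, the diagonal is cut out transversally by a section of the
$C^\infty$ bundle $\ker(\rho+\lambda)$ of rank $2n$. For the affine plane,
an algebraic bundle of this sort is familiar from Nakajima's work
\cite{nakajima}. In general, $V+U_1-W$ is the class studied by Carlsson and
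Okounkov \cite{CO}, and the above formula is the case of equal lengths in
\cite{GT}. Our $\lambda$ plays the role of the splittings which are
constructed there over an affine bundle.

Finally, let $X$ be a polarized Abelian or K3 surface. Let $M$ be the moduli
space of stable sheaves with fixed rank and Chern classes, for either
Gieseker or slope stability, and assume that $M$ is projective. By Mukai
\cite{mukai}, $M$ is smooth, and its tangent space at a sheaf $E$ is
$\Ext^1(E,E)$.

There need not be a universal sheaf on $M\times X$, but there is one over a
projective bundle \cite[section 3]{markman}. We recall why. By construction
\cite[4.3]{HL}, $M$ is the base of a principal $PGL(V)$-bundle $R\to M$,
where $R$ is open in a Quot scheme. The universal quotient on $R\times X$ is
$GL(V)$-equivariant, with scalars acting by weight one. Its product with
$\OO_{\PP(V)}(1)$ has weight zero, so it descends to a sheaf $E$ on
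$P\times X$, where $P=(R\times\PP(V))/PGL(V)$. The map $q:P\to M$ is smooth
and projective with fiber $\PP(V)$, and $E$ is a flat family of stable
sheaves whose classifying map is $q$.

\begin{thm}\label{thm:k3}
  The moduli space $M$ is algebraically motivated by $X$.
\end{thm}

\begin{proof}
  We can assume that $M$ is connected, of dimension $m$. Let $Y=P\times P$
  and $Z=P\times_MP$, which is smooth and connected of codimension $m$.
  Represent $Rp_*R\sHom(E_1,E_2)$ by a complex of vector bundles
  $A\stackrel{\alpha}{\to}B\stackrel{\beta}{\to}C$. At a point $(t,t')$,
  Serre duality gives
  $$\ker\alpha=\Hom(E_t,E_{t'}),\qquad
  \coker\beta=\Ext^2(E_t,E_{t'})=\Hom(E_{t'},E_t)^\vee.$$
  By stability, both spaces vanish off $Z$ and are lines on $Z$. The middle
  cohomology has dimension $m$ on $Z$, so $\rk B-\rk A-\rk C=m-2$. An element
  as in (S2) is an isomorphism between the two deformations given by the
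  components of $v$. These components therefore have the same image under
  $q$, which means that $v$ is tangent to $Z$. Proposition \ref{prop:fold},
  with $e=1$, gives
  $$[Z]=c_m\big(-Rp_*R\sHom(E_1,E_2)\big).$$
  Now apply lemmas \ref{lemma:ring} and \ref{lemma:descent}.
\end{proof}

\begin{cor}
  Let $M$ be as in any of the three theorems. Then $B$ holds for all powers
  of $M$. If $HC$, $GHC$ or $AC$ holds for all powers of $X$, or of $J(X)$ in
  the case of a curve, then it holds for all powers of $M$. In particular,
  $AC(M)$ is true when $X$ is a curve, an Abelian surface or a K3 surface,
  and $HC(M)$ is true when $X$ is an Abelian surface.
\end{cor}

\begin{proof}
  This follows from lemma \ref{lemma:conj}. Conjecture $B$ is known for
  products of curves and surfaces \cite{kleiman}, $AC$ for Abelian varieties
  and powers of K3 surfaces \cite[0.6.2, 0.6.3]{andre}, and $HC$ for powers
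  of an Abelian surface \cite{moonzar}.
\end{proof}

The next statement is not needed for the results of \cite{arapura}. It shows
that nothing was lost by using $C^\infty$ maps.

\begin{cor}
  The three theorems remain true for Chow motives with rational coefficients.
\end{cor}

\begin{proof}
  The arguments of the first section are valid in rational Chow groups, so we
  need only prove the three Chern class formulas there. In theorems
  \ref{thm:par} and \ref{thm:k3}, the complex is algebraic, and off $Z$ its
  only cohomology is a vector bundle of rank less than $m$. Thus, as observed
  in \cite{MZ}, the localization sequence shows that $c_m(B-A-C)$ is a
  multiple of $[Z]$ in $CH^m(Y)$. The multiple is $1$ by proposition
  \ref{prop:fold}, because $[Z]\ne0$ in cohomology.

  In theorem \ref{thm:hilb}, we follow \cite{GT} and use Jouanolou's trick to
  choose an affine variety which is a torsor under a vector bundle over
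  $M\times M$. Pulling back to it does not change Chow groups, and $\lambda$
  can be chosen algebraic there. Then $\ker(\rho+\lambda)$ is an algebraic
  bundle of rank $2n$, and the zero scheme of its section $(s,0)$ is the
  preimage of the diagonal.
\end{proof}

\end{document}
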